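\documentclass[a4paper,10pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\title{\bf Twin and anti-twin words in the free Lie algebra:\\ a correction and a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Two words are twin if their coefficients agree in every Lie polynomial, and anti-twin if these coefficients always sum to zero. A theorem of Michos asserts that, in characteristic zero, twin or anti-twin words in the support of the free Lie algebra are equal or are reversals of each other. This is false as stated: $abaabaaa$ and $abaaabaa$ are anti-twin. We show that, up to reversing words and renaming letters, the exceptions are one pair of each length $8,14,20,\ldots$ and one pair of length $9$, and that the assertion holds for all other pairs. The proof is short and self-contained. It rests on an inequality for the ratio of two words whose coefficients are proportional.
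\end{abstract}

\section{Introduction}

Fix a finite alphabet $A$ and a commutative ring $K$ with unity. In the algebra $K\langle A\rangle$ of noncommutative polynomials, the letters generate under the bracket $[P,Q]=PQ-QP$ the {\em free Lie algebra} ${\mathcal L}_K(A)$ of {\em Lie polynomials}. A word lies in its {\em support} if it has a nonzero coefficient in some Lie polynomial. Two words are {\em twin} if their coefficients agree in every Lie polynomial, and {\em anti-twin} if their coefficients always sum to zero. We write $\tilde u$ for the reversal of a word $u$. The following two questions are due to Sch\"utzenberger (see \cite{Mich1}).

\begin{problem}\label{p:1}
Which words lie in the support of ${\mathcal L}_{\mathbb Z}(A)$?
\end{problem}

\begin{problem}\label{p:2}
Which pairs of words are twin or anti-twin over $\mathbb Z$?
\end{problem}

Duchamp and Thibon \cite{DT} solved Problem~\ref{p:1}: the words outside the support are the palindromes of even length and the powers $a^n$ of a letter with $n\ge2$. For Problem~\ref{p:2}, Michos conjectured in \cite{Mich1} that twin or anti-twin words $u,v$ in the support always satisfy $v\in\{u,\tilde u\}$. This is the main theorem of \cite{Mich2}, whose argument is the only earlier one we know.

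That statement needs a correction. For distinct letters $a,b$ and odd $h\ge1$ put
\[
X_h=a^hba^{h+1}ba^{h+2},\qquad Y_h=a^hba^{h+2}ba^{h+1}.
\]
We shall see in a few lines (Proposition~\ref{prop:exc}) that $\{X_h,Y_h\}$ and $\{X_1b,Y_1b\}$ are anti-twin pairs. Call a pair of words {\em exceptional} if it arises from one of these, for some $a,b,h$, by reversing neither, one or both words. The complete answer to Problem~\ref{p:2} is as follows.

\begin{theorem}\label{th:1}
Let $K$ have characteristic zero, and let $u,v$ be words of length $n$ in the support of ${\mathcal L}_K(A)$.
\begin{description}
\item[\rm(i)] They are twin if and only if $u=v$, or $n$ is odd and $u=\tilde v$, or $\{u,v\}$ has the form $\{X_h,\widetilde{Y_h}\}$ or $\{\widetilde{X_h},Y_h\}$.
\item[\rm(ii)] They are anti-twin if and only if $n$ is even and $u=\tilde v$, or $\{u,v\}$ has the form $\{X_h,Y_h\}$ or $\{\widetilde{X_h},\widetilde{Y_h}\}$, or $\{u,v\}$ is exceptional of length $9$.
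\end{description}
\end{theorem}

In particular, the statement of \cite{Mich2} holds whenever three distinct letters occur. The signs are easily found, and the substance of Theorem~\ref{th:1} is the next result.

\begin{theorem}\label{th:2}
In characteristic zero, if $u$ and $v$ lie in the support and are twin or anti-twin, then $v\in\{u,\tilde u\}$ or the pair $\{u,v\}$ is exceptional.
\end{theorem}

The exceptions are lost in \cite{Mich2} at the following point (we use the numbering of the arXiv version). The formula for $P_{k+1}$ in Corollary~3.5 omits a term $\lambda(a^kbu)$ when $l=k+1$. In \S10, case B(1), this formula is applied to a class of words that includes $Y_k$. We know of no earlier correction.

Several ingredients below come from Michos's work, and we prove each of them again. The notation $\equiv$, the comparison of outer exponents, formula \eqref{eq:low} and Lemma~\ref{lem:e} are from \cite[\S\S2--3]{Mich2}. Two further computations are credited where they occur. Projection onto two letters is the idea of \cite[Reduction Theorem~2.10]{Mich1}.

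The new step is Proposition~\ref{prop:key}. Deleting letters from a relation $u\equiv\pm v$ produces relations $u'\equiv c\,v'$ with other constants. Many such relations really hold, and much of the case analysis in \cite[\S\S6--9]{Mich2} is spent on them. We prove instead an inequality for $|c|$, which passes through the induction. As a result we need no shuffle algebra and no Lyndon basis.

Sections~\ref{s:pre} and \ref{s:calc} set up the deletion operators, verify the exceptional pairs and reprove the theorem of Duchamp and Thibon. Sections~\ref{s:pal}--\ref{s:same} treat words on two letters, and \S\ref{s:final} passes to any alphabet.

\section{Preliminaries}\label{s:pre}

Lie monomials span ${\mathcal L}_K(A)$ and have integer coefficients. The support and the twin and anti-twin pairs are therefore the same for all rings of characteristic zero, and we take $K=\mathbb Q$.

We write $|w|$ for the length of $w$ and $|w|_a$ for its number of letters $a$. Let $(\cdot,\cdot)$ be the scalar product for which the words are orthonormal. Write $P\equiv Q$ if $(R,P)=(R,Q)$ for every Lie polynomial $R$. Thus twin means $u\equiv v$, and anti-twin means $u\equiv-v$. A nonempty word $w$ is {\em null} if $w\equiv0$.

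If $u\equiv c\,v\not\equiv0$ for words $u,v$ and $c\in\mathbb Q$, then $u$ and $v$ occur in a common Lie monomial, so $|u|_a=|v|_a$ for every letter $a$. Reversal multiplies a Lie monomial by $-1$ once for each bracket, so
\begin{equation}\label{eq:rev}
\tilde w\equiv(-1)^{|w|-1}w .
\end{equation}

Let $wa^{-1}$ be $w$ with its last letter deleted if that letter is $a$, and $0$ otherwise. Define $a^{-1}w$ likewise, and define a linear operator by
\[
D_aw=wa^{-1}-a^{-1}w .
\]
Since $(R,D_aP)=([R,a],P)$, the operator $D_a$ preserves $\equiv$. By the Jacobi identity, the brackets $[R,a]$ span the homogeneous Lie polynomials of each degree $\ge2$. Hence a homogeneous $P$ of degree $\ge2$ satisfies $P\equiv0$ as soon as $D_aP\equiv0$ for all letters $a$.

\begin{proposition}\label{prop:exc}
We have $X_h\equiv-Y_h$ for odd $h$, and $X_1b\equiv-Y_1b$.
\end{proposition}

\begin{proof}
Let $\partial$ be the derivation of $\mathbb Q\langle A\rangle$ that sends $a$ to $1$ and the other letters to $0$. If $\partial P$ and $\partial Q$ are scalars, then $\partial[P,Q]=0$. So $\partial R$ is a scalar for every Lie polynomial $R$. Taking the coefficient of $a^hba^{h+1}ba^{h+1}$ in $\partial R$ gives
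\[
(h+1)\,a^{h+1}ba^{h+1}ba^{h+1}+(h+2)(X_h+Y_h)\equiv0,
\]
an instance of Ree's shuffle relations \cite{Ree}. The first word is a palindrome of even length, hence null by \eqref{eq:rev}. This proves the first claim.

For $Z=(X_1+Y_1)b$ we have $D_bZ=X_1+Y_1\equiv0$. Also $D_aZ=-ba^2ba^3b-ba^3ba^2b\equiv0$ by \eqref{eq:rev}. Thus $Z\equiv0$.
\end{proof}

As a direct check, put $y_i=(\operatorname{ad}a)^i\,b$. The Lie polynomials of degree $6$ in $a$ and $2$ in $b$ are spanned by $[y_0,y_6]$, $[y_1,y_5]$ and $[y_2,y_4]$. In these, $X_1$ has coefficients $0,-10,8$ and $Y_1$ has coefficients $0,10,-8$.

By \eqref{eq:rev} and Proposition~\ref{prop:exc}, every pair listed in Theorem~\ref{th:1} has the stated sign. No pair in the support has both signs. So Theorem~\ref{th:1} follows from Theorem~\ref{th:2}.

We need one fact on words, a variant of the conjugacy lemma of Lyndon and Sch\"utzenberger \cite[\S1.3]{Loth}.

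\begin{lemma}\label{lem:words}
Let $x,z$ be words, with $z$ nonempty.
\begin{description}
\item[\rm(i)] If $x$ and $xz$ are palindromes, then $xz$ is a prefix of $\tilde z\tilde z\tilde z\cdots$.
\item[\rm(ii)] If $xz$ and $\tilde xz$ are both palindromes, or are reversals of each other, then $x=\tilde x$.
\end{description}
\end{lemma}

\begin{proof}
In each case $S=\{x,\tilde x\}$ satisfies $Sz=\tilde zS$, and hence $Sz^m=\tilde z^mS$ for all $m$. So both $xz$ and $\tilde xz$ are prefixes of $\tilde z\tilde z\tilde z\cdots$.
\end{proof}

\section{Calculation of $D_a^m$}\label{s:calc}

A word that is not a power of $a$ can be written uniquely as $w=a^ksa^l$, where $s$ is nonempty and neither begins nor ends with $a$. We call $s$ the {\em $a$-core} of $w$, or simply its {\em core}. On such words $D_a$ is the difference of two commuting operators, which lower $l$ and $k$ respectively. Therefore
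\[
D_a^mw=\sum_{i+j=m,\ i\le k,\ j\le l}(-1)^i\binom mi\,a^{k-i}sa^{l-j}.
\]
This vanishes for $m>k+l$, and it gives
\begin{align}
D_a^{k+l}w&=(-1)^k\binom{k+l}k\,s,\label{eq:top}\\
D_a^{k+l-1}w&=(-1)^k\binom{k+l-1}k\Bigl(sa-\frac kl\,as\Bigr)\qquad(l\ge1).\label{eq:next}
\end{align}
If $s$ is a palindrome, then by \eqref{eq:rev}
\begin{equation}\label{eq:pal}
sa-\frac kl\,as\equiv\Bigl(1-(-1)^{|s|}\frac kl\Bigr)sa .
\end{equation}
For a letter $b\ne a$ and $0\le m\le k+l$ we also obtain
\begin{equation}\label{eq:low}
D_bD_a^mw=(-1)^{m-l}\binom ml\,a^{k+l-m}(sb^{-1})-(-1)^k\binom mk\,(b^{-1}s)\,a^{k+l-m},
\end{equation}
where $\binom mi=0$ for $m<i$.

\begin{lemma}[Duchamp and Thibon \cite{DT}]\label{lem:DT}
A nonempty word is null if and only if it is a palindrome of even length or a power $a^n$ with $n\ge2$.
\end{lemma}

\begin{proof}
Call the listed words trivial. They are null by \eqref{eq:rev} and $[a,a]=0$. We show by induction on length that a nontrivial word $w$ is not null. This is clear for letters. Otherwise let $a$ be the last letter of $w$, and write $w=a^ksa^l$ with core $s$. If $s$ is nontrivial, use \eqref{eq:top}.

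If $s$ is trivial, it is a palindrome. The scalar in \eqref{eq:pal} is nonzero because $w$ is nontrivial, so by \eqref{eq:next} it suffices to show $sa\not\equiv0$. Let $b$ be the first letter of $s$. Then $D_b(sa)=-(b^{-1}s)a$. This shorter word contains $b$ and an odd number of letters $a$, so it is nontrivial and hence not null.
\end{proof}

We use two consequences freely. Null words are palindromes. A word that contains two distinct letters, one of them an odd number of times, is not null.

For a non-null word $w$, let $e_a(w)$ be the largest $m$ with $D_a^mw\not\equiv0$. If $u\equiv c\,v\not\equiv0$, then $e_a(u)=e_a(v)$.

\begin{lemma}\label{lem:e}
Let $w=a^ksa^l$ be non-null, with core $s$. Then $e_a(w)=k+l$ if $s$ is not null, and $e_a(w)=k+l-1$ if $s$ is null.
\end{lemma}

\begin{proof}
The first case is \eqref{eq:top}. In the second, $D_a^{k+l}w\equiv0$, and after a reversal we may assume $l\ge1$. The preceding proof then shows $D_a^{k+l-1}w\not\equiv0$.
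\end{proof}

\section{The case $a^kb^j\pi\equiv c\,a^kb^j\pi'$ with $\pi,\pi'$ null}\label{s:pal}

Until \S\ref{s:final} the alphabet is $\{a,b\}$. Every statement may also be used with $a$ and $b$ interchanged.

\begin{lemma}\label{lem:P}
Let $\pi,\pi'$ be null words beginning with $a$, and let $k\ge0$ and $j\ge1$. If $a^kb^j\pi\equiv c\,a^kb^j\pi'\not\equiv0$, then $\pi=\pi'$.
\end{lemma}

\begin{proof}
We use induction on $|\pi|=|\pi'|$. If either word is a power of $a$, counting letters gives the result. Otherwise $\pi=a^lsa^l$ and $\pi'=a^{l'}s'a^{l'}$, where $s,s'$ are null and begin with $b$. We may assume $l\ge l'$. The two sides have cores $\sigma=b^ja^ls$ and $\sigma'=b^ja^{l'}s'$, and Lemma~\ref{lem:e} leaves three possibilities.

If $l=l'$ and neither core is null, then $\sigma\equiv c\,\sigma'$ by \eqref{eq:top}, and $s=s'$ by induction.

If $l=l'$ and both cores are null, then $s$ and $s'$ are prefixes of $b^ja^lb^ja^l\cdots$ by Lemma~\ref{lem:words}(i), so they are equal.

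Finally, suppose that $l=l'+1$ and only $\sigma$ is null. By \eqref{eq:top}--\eqref{eq:pal}, $\sigma'$ is equivalent to a nonzero multiple of $\sigma a$. Hence $|\sigma'|_a$ is odd and $e_b(\sigma')=e_b(\sigma a)\le j$. Write $\sigma'=b^j\theta b^i$ with $b$-core $\theta$ and $i\ge1$. Lemma~\ref{lem:e} forces $i=1$ and $\theta$ null. As $|\theta|_a$ is odd, $\theta$ is a power of $a$. Then $s'=b$, which is not null, a contradiction.
\end{proof}

\section{The case $a^k\sigma a^l\equiv c\,a^{k'}\tau a^{l'}$ with $k<k'$}\label{s:key}

In this section and the next we fix $n\ge2$ and assume Theorem~\ref{th:2} for words on $\{a,b\}$ of length less than $n$.

\begin{proposition}\label{prop:key}
Let $u=a^k\sigma a^l$ and $v=a^{k'}\tau a^{l'}$ have length at most $n$ and cores $\sigma,\tau$, where $k\le l$ and $k<k'\le l'$. If $u\equiv c\,v\not\equiv0$, then either $|c|<1$ or
\begin{equation}\label{eq:special}
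u=bab^ma,\qquad v=ab^{m+1}a,\qquad |c|=\frac{m+1}2,\qquad m\ge2\text{ even}.
\end{equation}
In particular $|c|\ne1$.
\end{proposition}

\begin{proof}
We use induction on $|u|$. If $|u|_b=1$, then $k+l=k'+l'$, and \eqref{eq:top} gives $|c|=\binom{k+l}k/\binom{k+l}{k'}<1$. So let $|u|_b\ge2$.

Comparing $e_a$ gives $k+l\ge k'+l'-1>2k$, so $l>k$. By \eqref{eq:low}, $D_bD_a^k$ kills $v$ and sends $u$ to $\pm(b^{-1}\sigma)a^l$. This word is therefore null, and it contains both letters. Hence
\[
\sigma=ba^ls,
\]
where $s$ is a palindrome of even length beginning with $b$. In particular $|\sigma|_b=|\tau|_b$ is odd, and $\sigma$ is not null.

Suppose that $\tau$ is null. Then $\tau=b^{m+1}$ with $m\ge2$ even, and $k'+l'=k+l+1$ by Lemma~\ref{lem:e}. Thus $|\sigma|_a=1$, which forces $l=1$, $k=0$ and the words in \eqref{eq:special}. Applying $D_a$ gives $bab^m\equiv2c\,ab^{m+1}$, and then $D_b^{m+1}$ gives $2|c|=m+1$.

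From now on $\tau$ is not null. Then $k+l=k'+l'$, so $l\ge k+2$. By \eqref{eq:low},
\[
D_bD_a^{k+1}u=\pm(k+1)\,a^lsa^{l-1}\not\equiv0 .
\]
Hence $D_bD_a^{k+1}v\neq0$, so $k'=k+1$ and $l'=l-1$. Now \eqref{eq:top} gives
\begin{equation}\label{eq:cores}
\sigma\equiv d\,\tau,\qquad |d|=\frac l{k+1}\,|c|>|c| .
\end{equation}
It suffices to prove $|d|\le1$.

Write $\tau=ba^pt_1$ and $\tilde\tau=ba^qt_2$, where $p,q\ge0$ and $t_1,t_2$ begin and end with $b$. Apply $D_bD_a^{k+1}$ to $u\equiv c\,v$. By \eqref{eq:low} and \eqref{eq:rev},
\begin{equation}\label{eq:main}
l\,a^lsa^{l-1}\equiv\pm d\,\bigl(a^pt_1a^{l-1}+\delta\,a^qt_2a^{l-1}\bigr),
\end{equation}
where $\delta=0$ if $l>k+2$ and $\delta=\pm1$ if $l=k+2$. The word on the left has $e_a=2l-2$. If $\delta\ne0$, then $k'=l'$, so we may reverse $v$ and assume $p\ge q$. The following three cases are then exhaustive.

\medskip\noindent
{\bf A. $p\ge l$, and either $\delta=0$ or $q\le l$.}
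We claim that $t_1$ is null. Applying $D_a^{p+l-1}$ to \eqref{eq:main} proves this unless $\delta\ne0$ and $p=q=l$. In that event it gives $t_1\equiv-\delta t_2$, where $\tau=ba^l\theta a^lb$, $t_1=\theta a^lb$ and $t_2=\tilde\theta a^lb$ for some word $\theta$. No exceptional word begins and ends with $b$ and contains $aa$. So if $t_1$ were not null, Theorem~\ref{th:2} for shorter words and Lemma~\ref{lem:words}(ii) would give $t_1=t_2$, and hence $\delta=-1$. The right side of \eqref{eq:main} would vanish, which is impossible. This proves the claim.

As $t_1$ is null and $|t_1|_b$ is even, $|t_1|$ is even. From $p+|t_1|=l+|s|$ we see that $p-l$ is even. If $p\ge l+2$, then $D_a^{p+l-2}$ kills every term of \eqref{eq:main} except $a^pt_1a^{l-1}$, whose image is $\not\equiv0$ by Lemma~\ref{lem:e}. Therefore $p=l$. Lemma~\ref{lem:P}, applied to $ba^ls\equiv d\,ba^lt_1$, gives $\sigma=\tau$ and $d=1$.

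\medskip\noindent
{\bf B. $p<l$, and either $\delta=0$ or $q<l-1$.}
Apply $D_a^{2l-2}$ to \eqref{eq:main}. The term with $\delta$ vanishes and the left side survives, so $p=l-1$. By \eqref{eq:top}--\eqref{eq:pal},
\[
sa\equiv\pm d\,t_1 .
\]
The word $t_1$ has $b$ at both ends and $sa$ does not. So the induction hypothesis applies, after reversals, with the letters interchanged. It gives $|d|<1$ unless $s=ba^mb$, $t_1=ba^{m+1}b$ and $|d|=(m+1)/2$.

In that event we compute $d$ a second way, as in \cite[\S8.2]{Mich2}. Applying $D_b^2$ to \eqref{eq:cores} gives $a^lba^m\equiv d\,a^{l-1}ba^{m+1}$, so $|d|=(m+1)/l$ by \eqref{eq:top}. Thus $l=2$ and $k=0$. But then $\delta\ne0$ and $q=m+1>l-1$, contrary to the hypothesis of this case.

\medskip\noindent
{\bf C. $\delta\ne0$, and either $p\ge q>l$ or $p=q=l-1$.}
Since $p,q\ge1$, we can write $\sigma=bUb^j$ and $\tau=bVb$ with $b$-cores $U,V$. Comparing $e_b$ shows that either $j=1$, or $j=2$ and $U$ is null.

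Let $j=1$. Then $U=a^l\rho a^m$ with core $\rho$ and $m\ge1$, and $s=\rho a^mb$. The palindrome $s$ begins with $ba$, so $\rho$ equals $b$ or contains both letters. As $|\rho|_b$ is odd, $\rho$ is not null. Hence $U$ is not null and $e_a(U)=l+m$. Applying $D_b^2$ to \eqref{eq:cores} gives $U\equiv d\,V$. The outer exponents of $V$ are $p$ and $q$, so $l+m\le p+q$. If $p=q=l-1$, this gives $m<q$; otherwise $l<q$. In both cases $\min(l,m)<\min(p,q)$, and the induction hypothesis applies to $U,V$ after reversals. Since $U$ has $a$ at both ends, \eqref{eq:special} is excluded, and $|d|<1$.

Let $j=2$ and $U$ be null. Both $U$ and $Ub^2a^l=a^lsa^l$ are palindromes, so Lemma~\ref{lem:words}(i) gives $\sigma=b(a^lb^2)^m$ for some $m\ge1$. This word has coefficient $\pm1$ in a Lie monomial (cf.\ \cite[Lemma~3.7]{Mich2}). Indeed, since $l\ge2$, the operator $T=D_aD_bD_a^{l-1}D_b$ sends it to
\[
\pm(b^2a^l)^{m-1}b\equiv\pm b(a^lb^2)^{m-1},
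\]
so $T^m\sigma\equiv\pm b$. On the other hand $T^m\tau=Nb$ for an integer $N$. Hence $dN=\pm1$ and $|d|\le1$.
\end{proof}

\section{The case $a^k\sigma a^l\equiv\pm a^k\tau a^{l'}$}\label{s:same}

We now complete the induction step on two letters. Let $u\equiv\eps v\not\equiv0$ have length $n$, with $\eps=\pm1$ and $v\notin\{u,\tilde u\}$. We must show that the pair is exceptional.

Name the letters so that $u$ ends with $a$. After reversals, $u=a^k\sigma a^l$ and $v=a^{k'}\tau a^{l'}$, with cores $\sigma,\tau$, $k\le l$ and $k'\le l'$. Proposition~\ref{prop:key}, applied in both directions, gives $k=k'$. Exchanging $u$ and $v$ if necessary, we have $l\ge l'$ and $l\ge1$.

\subsection{The case $l>l'$}

By Lemma~\ref{lem:e}, $l'=l-1$, the core $\sigma$ is null, and $\tau$ is not. By \eqref{eq:top}--\eqref{eq:pal},
\[
\Bigl(1-(-1)^{|\sigma|}\frac kl\Bigr)\sigma a\equiv\eps\tau .
\]
If $|\sigma|$ is odd, then $\sigma=b^r$ and $\tau=b^iab^{r-i}$ with $r\ge3$ and $0<i<r$. Applying $D_b^r$ gives $1+k/l=\binom ri\ge3$, which is false.

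So $|\sigma|$ is even and $\sigma a\equiv\pm\frac l{l-k}\,\tau$. Since $l/(l-k)\ge1$, Proposition~\ref{prop:key} with the letters interchanged gives
\[
\sigma=ba^mb,\qquad\tau=ba^{m+1}b,\qquad\frac l{l-k}=\frac{m+1}2,\qquad m\ge2\text{ even}.
\]
This ratio is not an integer, so $k<l-1$. Hence $D_bD_a^k$ turns $u\equiv\eps v$ into $a^mba^l\equiv\eps\,a^{m+1}ba^{l-1}$. By \eqref{eq:top}, $\binom{m+l}m=\binom{m+l}{m+1}$, so $l=m+1$ and $k=m-1$. Thus $k$ is odd, $u=X_k$ and $v=Y_k$.

\subsection{The case $l=l'$}

Here $\sigma\ne\tau$, and $\sigma\equiv\eps\tau$ by \eqref{eq:top}. If the cores were null, \eqref{eq:next}, \eqref{eq:pal} and \eqref{eq:rev} would give $a\sigma\equiv\eps\,a\tau\not\equiv0$, contrary to Lemma~\ref{lem:P}. So by induction either $\{\sigma,\tau\}$ is exceptional or $\tau=\tilde\sigma$. Write $\sigma=b\theta b$ and $\tau=b\theta'b$. From \eqref{eq:next} and \eqref{eq:low} we get
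\begin{align}
(\sigma-\eps\tau)a&\equiv\frac kl\,a(\sigma-\eps\tau),\label{eq:one}\\
\theta ba^l&\equiv\eps\,\theta'ba^l\qquad\text{if }k<l.\label{eq:two}
\end{align}

\noindent
{\bf A. The cores are exceptional.}
Up to reversals they are $b^hab^{h+1}ab^{h+2}$ and $b^hab^{h+2}ab^{h+1}$. The operator $D_b^{h+2}$ kills three of the four words in \eqref{eq:one}. Up to sign, it sends the fourth to a word that contains $b$ and exactly three letters $a$, and so is not null. The coefficient of the fourth word must therefore vanish, which forces $k=0$.

The two words in \eqref{eq:two} are distinct. They contain $3h+2$ letters $b$, whereas in an exceptional word each letter occurs twice or a multiple of three times. So by induction they are both null or are reversals of each other. Either way both begin with $a^lb$, so $\sigma$ and $\tau$ begin with $ba^lb$. Hence $h=l=1$ and $\{u,v\}=\{bab^2ab^3a,\ bab^3ab^2a\}$, which is exceptional.

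\medskip\noindent
{\bf B. The cores are reversals of each other.}
Then $\theta'=\tilde\theta\ne\theta$ and $\eps=(-1)^{|\sigma|-1}$. Also $k<l$, because $v\ne\tilde u$. By \eqref{eq:rev} we have $a(\sigma-\eps\tau)\equiv(\sigma-\eps\tau)a$, so \eqref{eq:one} gives $\sigma a\equiv\eps\,\tau a$. Applying $D_b$, we get
\[
\theta ba\equiv\eps\,\tilde\theta ba .
\]
By Lemma~\ref{lem:words}(ii) and induction, this pair and the pair in \eqref{eq:two} are both exceptional.

The words $\theta ba,\tilde\theta ba$ have length $|\sigma|$. This length is not $9$, since then $\eps=1$, whereas exceptional pairs of length $9$ are anti-twin. As both words end with $ba$, they are $\widetilde{X_1}$ and $\widetilde{Y_1}$. The pair in \eqref{eq:two} is then $\{a^3ba^2ba^l,\ a^2ba^3ba^l\}$, which is exceptional only for $l=1$. So $k=0$ and $\{u,v\}=\{b\widetilde{X_1},\,b\widetilde{Y_1}\}$, which is exceptional.

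\section{Proof of Theorem~\ref{th:2}}\label{s:final}

The theorem is clear for words of length $1$, so \S\S\ref{s:key}--\ref{s:same} prove it on two letters. Now let $u\equiv\eps v\not\equiv0$ have length $n$. Take $A$ to be the set of letters that occur, and suppose $|A|\ge3$. If $n$ is even, reverse $v$ if necessary so that $\eps=1$. We show that $v\in\{u,\tilde u\}$.

Any letter-to-letter substitution $\phi$ preserves $\equiv$. Indeed, its adjoint is the algebra homomorphism $x\mapsto\sum_{\phi(y)=x}y$, which takes Lie polynomials to Lie polynomials. Let $G$ be the additive group of maps $\phi:A\to\mathbb Z/2\mathbb Z$, viewed as substitutions. Call $\phi$ exceptional if $\{\phi u,\phi v\}$ is exceptional. Put $w=\tilde v$ if $n$ is odd, and $w=\tilde u$ if $n$ is even. By the two-letter theorem and Lemma~\ref{lem:DT}, every non-exceptional $\phi$ lies in one of the subgroups
\[
H_1=\{\phi:\phi u=\phi v\},\qquad H_2=\{\phi:\phi u=\phi w\}.
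\]
A group is never the union of two proper subgroups. So if no $\phi$ is exceptional, then $u=v$ or $u=w$. For even $n$ the latter would make $u$ null, so in either case $v\in\{u,\tilde u\}$. It remains to derive a contradiction from the existence of an exceptional $\phi$.

\medskip\noindent
{\bf A. $n=9$.}
Then $\eps=-1$. For every nonconstant $\phi$, the words $\phi u,\phi v$ are non-null anti-twin words of odd length, so $\phi$ is exceptional. In particular the first and last letters of $\phi u$ differ. This fails for the indicator function of a letter that is at neither end of $u$.

\medskip\noindent
{\bf B. $n=3h+5$ with $h$ odd.}
Then $\eps=1$. For every exceptional $\phi$, up to naming its values and reversing both words, $\{\phi u,\phi v\}$ consists of
\begin{equation}\label{eq:shape}
X_h=a^h\,(ba^{h+1}ba^2)\,a^h\qquad\text{and}\qquad\widetilde{Y_h}=a^h\,(aba^{h+2}b)\,a^h .
\end{equation}
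Let $u',v'$ be $u,v$ with $h$ letters removed from each end, and let $x,y$ be the first and last letters of $u'$. By \eqref{eq:shape}, $x\ne y$, and $v'$ neither begins with $x$ nor ends with $y$. So the indicator functions of $x$ and $y$ lie outside $H_1\cup H_2$, and both are exceptional.

Each of $x,y$ therefore occurs $2$ or $n-2$ times. Since there is a third letter, both occur twice, and each plays the role of $b$ in \eqref{eq:shape}. Hence neither occurs in the removed parts, and $v'$ begins with $y$ and ends with $x$.

Replace all other letters by a single letter $z$, apply $D_z^{2h}$ using \eqref{eq:top}, and then substitute $x\mapsto b$ and $y,z\mapsto a$. The result is
\[
ba^{h+1}ba^2\equiv\pm\,aba^{h+2}b .
\]
These words are non-null, distinct and not reversals of each other. They are not exceptional either, because they have even length and different end letters. This contradicts the two-letter theorem, and completes the proof of Theorems~\ref{th:2} and \ref{th:1}. \qed

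\end{document}
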